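\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\X}{\mathscr{X}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\del}{\partial}
\newcommand{\Dens}{\mathrm{Dens}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Oloc}{\mathcal{O}_{\mathrm{loc}}}
\newcommand{\Gm}{\Gamma_{m\mathrm{loc}}}
\newcommand{\PV}{\Gm(\scL_+,\widehat{\Sym}^\bullet\T_{\scL_+})}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Boundary Theories and Hamiltonian Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Butson and Yoo: a boundary condition for a classical BV theory carries a local $(-1)$-shifted homotopy Poisson structure, and the Lie algebra of local functionals on the phase space is that of multilocal polyvector fields on the boundary condition. The proof consists of one statement about integration by parts, used twice, and one identity of symplectic linear algebra. We also show that the Lagrangian complement used in the construction affects the result only through an explicit gauge transformation.
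\end{abstract}

\tableofcontents

\section{Introduction}

In the approach to the BV formalism of Costello and Gwilliam \cite{Cos,CG}, a perturbative classical field theory is a local $L_\infty$ algebra with an invariant pairing. When spacetime has a boundary, the theory has a $0$-shifted symplectic phase space there, as in the work of Cattaneo, Mnev and Reshetikhin \cite{CMR}, and boundary conditions are Lagrangians in this phase space. Butson and Yoo \cite{BY} showed that a boundary condition inherits a local $(-1)$-shifted homotopy Poisson structure. Their Poisson, or \emph{degenerate}, field theories have since appeared in a bulk-boundary correspondence for observables \cite{Rab}, in generalized Poisson sigma models \cite{Zeng}, and in free field realizations \cite{Yano}.

In this paper, we give a direct and self-contained proof of their main result, \cite[Theorem 3.15]{BY}, which is announced there as Theorem 1.2. We use the definitions of \cite{BY} but none of its propositions.

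\subsection{Summary of Results}

We first describe the argument informally. A phase space is a graded vector bundle $E$ with a symplectic pairing $\omega$ and a symplectic cohomological vector field $Q$. A boundary condition is a Lagrangian subbundle $E_+$ to which $Q$ is tangent. Let $p_+$ be the projection onto $E_+$ along a Lagrangian complement $E_-$, and regard $E_-$ as the bundle of covectors on $E_+$.

A multilocal polyvector field is a differential operator which takes fields and covectors and returns a field. In other words, it is a map from sections of $E$ to sections of $E_+$. Every local functional $F$ provides such a map, namely the projection $p_+X_F$ of its Hamiltonian vector field. Since $E_+$ and $E_-$ are isotropic, we have
\begin{equation}\label{key}
\omega(x,y)=\omega(p_+x,y)-\omega(p_+y,x).
\end{equation}
On two Hamiltonian vector fields, the left side is the Poisson bracket and the right side is the Schouten bracket. Hence $p_+Q$ has vanishing Schouten square. This gives the following result, which is stated in full as Theorem \ref{main}.

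\begin{theo}[Butson--Yoo]
Let $\X$ be a classical field theory which is topological normal to the boundary, and let $\scL_+\hookrightarrow\X^\del$ be a regular embedded local boundary condition. There is an isomorphism of sheaves of graded Lie algebras
\[\Oloc(\X^\del)\cong\PV.\]
It sends the action of the phase space to $Q_++\bar\Pi$, where $Q_+$ is the cohomological vector field of $\scL_+$ and $\bar\Pi$ is a local $(-1)$-shifted homotopy Poisson structure.
\end{theo}

In Proposition \ref{gauge} we prove that $\bar\Pi$ is canonical: a change of complement acts by the exponential of a constant bivector field. In Section \ref{examples} we read off two examples of \cite{BY} from the formula $p_+Q$.

The proof in \cite{BY} has four parts: the correspondence between $L_\infty$ structures and solutions of the master equation, a finite dimensional model, an isomorphism of sheaves built from jets and $\mathcal D$-modules, and a comparison of brackets. The last part proceeds by reduction to functionals linear in $E_-$. In finite dimensions such reductions rest on the Leibniz rule, but local functionals cannot be multiplied, so this step calls for a further argument. Here \eqref{key} compares the brackets in all degrees at once. The action functional and the isomorphism of sheaves both come from Proposition \ref{grad}, and the finite dimensional model is not needed.

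The closest other computation we know is that of Kersten, Krasil'shchik and Verbovetsky \cite[Section 2]{KKV}, who follow Igonin, Verbovetsky and Vitolo. For even fields and odd covectors, they identify functionals on a cotangent bundle with multilinear differential operators and express the bracket in those terms. The first two steps of our proof are a graded counterpart of this. They compute both components of the variational derivative, one of them through adjoints of linearizations. With \eqref{key}, the $E_-$ component of a Hamiltonian vector field never has to be computed.

\subsection{Acknowledgements}

The theorem is due to Butson and Yoo, as is the idea of expanding the action along a Lagrangian complement. What we offer is a shorter arrangement of the proof, and its ingredients are classical. Proposition \ref{grad} is the Helmholtz criterion of the calculus of variations, and the encoding of multivectors by functionals is standard in the theory of Hamiltonian operators; see \cite[Chapters 5 and 7]{Olv} and \cite{KKV}. In finite dimensions, the passage from a solution of the master equation on a cotangent bundle to homotopy brackets on the base is explained by Voronov \cite{Vor}. Cattaneo and Sch\"atz \cite{CS} study the dependence of such brackets on choices, and Proposition \ref{gauge} is an elementary analogue of their result. Our treatment of signs is the even rules principle of \cite{DM}.

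\subsection{Conventions}

\begin{itemize}
\item Scalars are real or complex. Bundles are graded vector bundles of finite rank on a manifold $N$, and $w\in W$ means that $w$ is a local section of $W$. We put $W^!=W^\vee\otimes\Dens_N$.
\item Symmetry and antisymmetry are meant in the graded sense.
\item Formulas are written for objects of cohomological degree $0$. To apply them in general, extend scalars to a free graded commutative algebra, and multiply each homogeneous section, operator or functional by a new generator of the opposite degree. Removing the generators produces the Koszul signs. For example, a bilinear identity is applied to two copies of a degree $1$ functional $S$ by applying it to $\theta S$ and $\theta'S$, with $\theta,\theta'$ of degree $-1$.
\item After this extension of scalars, a symmetric multilinear map is determined, by polarization, by its values on $(w,\dots,w)$ with $w$ of degree $0$.
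\end{itemize}

\section{Local Functionals and Polyvector Fields}

In this section, we recall local functionals and prove the one fact about them that we need. We then apply it to phase spaces, and finish with the definition of a local homotopy Poisson structure.

\subsection{Local Functionals and Their Gradients}

A $V$-valued \emph{local series} in a variable $w\in W$ is a formal sum
\[A=\sum_{n\geq0}\frac1{n!}A_n(w,\dots,w),\]
where the $A_n$ are symmetric polydifferential operators from $W$ to $V$. A series in several variables is a series on a direct sum. The derivative $D_wA\cdot u$ is the part of $A(w+u)$ which is linear in $u$. We may substitute a local series for any variable that occurs linearly, since each coefficient of the result is a finite sum of composites of polydifferential operators.

\begin{defn}
A \emph{total derivative} is a density-valued series which locally has the form $\sum_i\del_{x^i}(a^i)\,|dx|$, for scalar local series $a^i$. The sheaf of \emph{local functionals} is the quotient, in each polynomial degree, of the sheaf of density-valued series by the total derivatives. We denote the quotient map by $\int$.
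\end{defn}

This is the sheaf $\Oloc$ of \cite[Subsection 2.5]{BY}, with the relations of the tensor product over $\mathcal D_N$ written out. Differentiation and substitution preserve total derivatives, so they make sense for functionals. Second derivatives are symmetric, and Euler's identity $D_wA\cdot w=jA$ holds when $A$ is homogeneous of degree $j$ in $w$. Both facts pass from series to functionals.

Fix a perfect pairing $\pr{\ }{\ }\colon W\otimes W'\to\Dens_N$ of degree $0$. We call a $W'$-valued series $A$ \emph{closed in $w$} if
\begin{equation}\label{closed}
\int\pr{u}{D_wA\cdot v}=\int\pr{v}{D_wA\cdot u}
\end{equation}
as functionals in the additional variables $u,v\in W$.

\begin{prop}\label{grad}
The following statements hold for series and functionals which may also depend on other variables.
\begin{enumerate}
\item[(a)] A local functional which is linear in $u\in W$ equals $\int\pr uA$ for a unique $W'$-valued local series $A$ not involving $u$. In particular, every local functional $F$ has a unique \emph{gradient} $\nabla_wF$ satisfying
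\[D_wF\cdot u=\int\pr u{\nabla_wF}.\]
\item[(b)] For $j\geq1$, the gradient is a bijection from functionals homogeneous of degree $j$ in $w$ to closed series homogeneous of degree $j-1$ in $w$. Its inverse is $A\mapsto\frac1j\int\pr wA$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Work in a fixed polynomial degree. In a small chart with dual frames, the functional is a finite sum $\sum_\alpha\int\pr{\del^\alpha u}{A^\alpha}$, and integration by parts gives $A=\sum_\alpha(-\del)^\alpha A^\alpha$. Suppose that $\int\pr uA=0$. For any values of the other variables, $\pr uA$ is then locally the divergence of a differential operator applied to $u$. Its ordinary integral vanishes for all $u$ with small compact support, so $A=0$. This proves uniqueness, and by uniqueness the local solutions glue.

(b) A gradient is closed because second derivatives are symmetric, and $\int\pr w{\nabla_wF}=jF$ by Euler's identity. Conversely, if $A$ is closed and of degree $j-1$, then
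\begin{align*}
D_w\Big(\int\pr wA\Big)\cdot u
&=\int\pr uA+\int\pr w{D_wA\cdot u}\\
&=\int\pr uA+\int\pr u{D_wA\cdot w}=j\int\pr uA.\qedhere
\end{align*}
\end{proof}

\subsection{Phase Spaces and Their Action Functionals}

Let $\X$ be a classical field theory on $M$ which is topological normal to $N=\del M$. By definition \cite[Definitions 3.8--3.10]{BY}, near $N$ it is the formal mapping space from an interval to a \emph{phase space} $\X^\del$, which is a local moduli problem on $N$ with a strictly local $0$-shifted symplectic structure. Only the phase space plays a role below. If $L^\del$ is the bundle underlying its local $L_\infty$ algebra and $E=L^\del[1]$, the phase space consists of:
\begin{itemize}
\item a perfect antisymmetric pairing $\omega\colon E\otimes E\to\Dens_N$ of degree $0$;
\item an $E$-valued local series $Q=\sum_{n\geq1}\frac1{n!}q_n(e,\dots,e)$ in $e\in E$, of cohomological degree $1$, with $[Q,Q]=0$ and $\mathcal L_Q\omega=0$.
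\end{itemize}
The $q_n$ are the shifted $L_\infty$ brackets, and $[X,Y]=DY\cdot X-DX\cdot Y$, where $D=D_e$. The condition $\mathcal L_Q\omega=0$ reads
\[\int\omega(DQ\cdot u,v)+\int\omega(u,DQ\cdot v)=0,\]
so it says that $Q$ is closed with respect to the pairing $\omega$.

We write $\Oloc(\X^\del)$ for the sheaf of local functionals in $e$. The \emph{Hamiltonian vector field} $X_F$ is the gradient of $F$ with respect to $\omega$, and it defines the Poisson bracket:
\begin{equation}\label{ham}
DF\cdot v=\int\omega(v,X_F),\qquad \{F,G\}=\int\omega(X_F,X_G)=DG\cdot X_F.
\end{equation}
By Proposition \ref{grad}(b), there is a unique functional without constant term whose Hamiltonian vector field is $Q$. This is the \emph{action}
\begin{equation}\label{action}
S^\del=\sum_{n\geq1}\frac1{(n+1)!}\int\omega\big(e,q_n(e,\dots,e)\big),
\end{equation}
and it has cohomological degree $1$.

\begin{prop}\label{cme}
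The Poisson bracket is a graded Lie bracket, and $\{S^\del,S^\del\}=0$.
\end{prop}

\begin{proof}
Since $X_F$ and $X_G$ are closed,
\[D\{F,G\}\cdot v=\int\omega(X_F,DX_G\cdot v)-\int\omega(X_G,DX_F\cdot v)=\int\omega(v,[X_F,X_G]).\]
Thus $X_{\{F,G\}}=[X_F,X_G]$. Differentiating a third functional along both sides gives the Jacobi identity, and antisymmetry comes from $\omega$. The gradient of $\{S^\del,S^\del\}$ is $[Q,Q]=0$, so this functional is constant by Proposition \ref{grad}(b). Its constant term vanishes because that of $Q$ does.
\end{proof}

\subsection{Multilocal Polyvector Fields and Homotopy Poisson Structures}\label{poly}

This subsection spells out the definitions of \cite[Subsection 2.6]{BY}. Let $\scL_+$ be a local moduli problem on $N$, with bundle of fields $E_+=L_+[1]$ and cohomological vector field $Q_+$. We write $\varphi\in E_+$ for fields, $\xi\in E_+^!$ for covectors, and $\pr\xi\varphi$ for evaluation.

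\begin{defn}
For $j\geq1$, a \emph{multilocal $j$-polyvector field} is an $E_+$-valued local series $P(\xi_2,\dots,\xi_j)$, linear in each $\xi_i$ and arbitrary in $\varphi$, such that
\[P[\xi_1,\dots,\xi_j]:=\int\pr{\xi_1}{P(\xi_2,\dots,\xi_j)}\]
is symmetric in all $j$ covectors. A $0$-polyvector field is a local functional of $\varphi$. These form sheaves $\Gm(\scL_+,\Sym^j\T_{\scL_+})$, whose product over $j\geq0$ is $\PV$.
\end{defn}

Permuting the $\xi_i$ defines an action of the symmetric group on all such multilinear operators, by Proposition \ref{grad}(a). The definition in \cite{BY} takes coinvariants, which we have identified with invariants by averaging.

The \emph{Schouten bracket} inserts the output of each operator into the field arguments of the other. For $P$ and $R$ of polyvector degrees $j$ and $l$, and $m=j+l-1$, it is
\begin{equation}\label{shuffle}
[P,R][\xi_1,\dots,\xi_m]=\sum_{|I|=l}D_\varphi R[\xi_I]\cdot P(\xi_{I^c})-\sum_{|I|=j}D_\varphi P[\xi_I]\cdot R(\xi_{I^c}),
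\end{equation}
where $I$ runs over subsets of $\{1,\dots,m\}$. It is zero if $j=l=0$, and it is the commutator of vector fields if $j=l=1$. We do not assume its Jacobi identity, which will follow from Theorem \ref{main}.

By polarization, we lose nothing by setting all covectors equal. Put
\[P^\sharp=\frac1{(j-1)!}P(\xi,\dots,\xi),\qquad \widehat P=\frac1{j!}P[\xi,\dots,\xi]=\frac1j\int\pr\xi{P^\sharp}.\]
For $j=0$ put $P^\sharp=0$ and $\widehat P=P$. For $j\geq1$, the map $P\mapsto P^\sharp$ identifies $j$-polyvector fields with the series of degree $j-1$ in $\xi$ which are closed in $\xi$. Indeed, such a series encodes an operator symmetric in $\xi_2,\dots,\xi_j$, and \eqref{closed} is the symmetry between $\xi_1$ and $\xi_2$. The two sums in \eqref{shuffle} have $\binom ml$ and $\binom mj$ terms, so dividing by $m!$ gives
\begin{equation}\label{schouten}
\widehat{[P,R]}=D_\varphi\widehat R\cdot P^\sharp-D_\varphi\widehat P\cdot R^\sharp.
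\end{equation}
We extend this notation to sums over $j$. Only finitely many terms contribute to a bracket in each polyvector degree.

\begin{defn}
A \emph{local $(-1)$-shifted homotopy Poisson structure} on $\scL_+$ is a sum $\bar\Pi=\sum_{j\geq2}\Pi_j$ of $j$-polyvector fields of cohomological degree $1$ with $[Q_++\bar\Pi,Q_++\bar\Pi]=0$.
\end{defn}

\section{Classical Boundary Theories}

In this section, we prove the theorem of Butson and Yoo. We then show that the construction is natural, and explain in what sense it is linear over functions on $N$.

\subsection{Construction of the Poisson Structure}

\begin{defn}[{\cite[Definition 3.13]{BY}}]
A \emph{regular embedded local boundary condition} $\scL_+\hookrightarrow\X^\del$ is an isotropic subbundle $E_+\subset E$ which admits an isotropic complement $E_-$, and whose sections are closed under all the $q_n$. Its cohomological vector field $Q_+$ is the restriction of $Q$.
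\end{defn}

Fix a complement $E_-$, and let $p_+\colon E\to E_+$ be the projection. We identify $E_-$ with $E_+^!$ by $\pr\xi\varphi=\omega(\xi,\varphi)$. Writing $e=\varphi+\xi$, we can then regard each $\widehat P$ as a local functional on the phase space.

\begin{theo}\label{main}
Let $\X$ be a classical field theory on $M$ which is topological normal to $N=\del M$, and let $\scL_+\hookrightarrow\X^\del$ be a regular embedded local boundary condition. The map $P\mapsto\widehat P$ has an inverse
\[\Phi\colon\Oloc(\X^\del)\xrightarrow{\ \cong\ }\PV,\qquad \Phi(F)^\sharp=p_+X_F,\]
which is an isomorphism of sheaves of graded Lie algebras. The components $S_j^\del$ of $\Phi(S^\del)$ in polyvector degree $j$ satisfy $S_0^\del=0$ and $S_1^\del=Q_+$, and
\[\bar\Pi=\sum_{j\geq2}S_j^\del\]
is a local $(-1)$-shifted homotopy Poisson structure on $\scL_+$.
\end{theo}

\begin{proof}
\emph{The isomorphism.} Apply Proposition \ref{grad}(b) in the variable $\xi$, with $W=E_-$ and $W'=E_+$. It says that $P\mapsto\widehat P$ is bijective in each degree $j\geq1$, and that $P^\sharp=\nabla_\xi\widehat P$. Both statements hold by definition for $j=0$. Since $E_-$ is isotropic, for $\eta\in E_-$ we have
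\[D_\xi F\cdot\eta=\int\omega(\eta,X_F)=\int\pr\eta{p_+X_F}.\]
Hence $P^\sharp=p_+X_{\widehat P}$.

\emph{The brackets.} For $x=x_++x_-$ and $y=y_++y_-$, both sides of \eqref{key} equal $\omega(x_+,y_-)+\omega(x_-,y_+)$. Using \eqref{key}, \eqref{ham} and \eqref{schouten} in turn, we obtain
\begin{align*}
\{\widehat P,\widehat R\}
&=\int\omega(P^\sharp,X_{\widehat R})-\int\omega(R^\sharp,X_{\widehat P})\\
&=D_\varphi\widehat R\cdot P^\sharp-D_\varphi\widehat P\cdot R^\sharp=\widehat{[P,R]}.
\end{align*}

\emph{The action.} At $\xi=0$, both arguments of $\omega$ in \eqref{action} lie in $E_+$, so $S_0^\del=0$. Setting $\xi=0$ in $\Phi(S^\del)^\sharp=p_+Q$ gives $S_1^\del=Q_+$. Therefore
\[[Q_++\bar\Pi,Q_++\bar\Pi]=\Phi(\{S^\del,S^\del\})=0\]
by Proposition \ref{cme}. Finally, $\bar\Pi$ has cohomological degree $1$ because $\Phi$ preserves degrees.
\end{proof}

Expanding $p_+Q(\varphi+\xi)$ gives the components of $\bar\Pi$ directly in terms of the $L_\infty$ brackets:
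\begin{equation}\label{formula}
\Pi_j(\xi_2,\dots,\xi_j)=\sum_{k\geq0}\frac1{k!}\,p_+\,q_{k+j-1}(\underbrace{\varphi,\dots,\varphi}_{k},\xi_2,\dots,\xi_j).
\end{equation}

\subsection{Naturality and Linearity}

The formulas for $\Phi$ and $\bar\Pi$ commute with restriction to open sets and with isomorphisms of the data $(E,\omega,Q,E_+,E_-)$. It remains to describe the dependence on $E_-$.

\begin{prop}\label{gauge}
Two isotropic complements $E_-$ and $E_-'$ determine a bivector field $B$ on $\scL_+$, of cohomological degree $0$ and independent of $\varphi$, such that $\Phi'=\exp(\ad_B)\circ\Phi$. In particular, the two Poisson structures are gauge equivalent:
\[Q_++\bar\Pi'=\exp(\ad_B)(Q_++\bar\Pi).\]
For three complements, these equivalences compose strictly.
\end{prop}

\begin{proof}
Let $\sigma,\sigma'\colon E_+^!\to E$ be the identifications with the two complements, and put $B=\sigma'-\sigma$. The image of $B$ is orthogonal to $E_+$, so it lies in $E_+$. Isotropy gives
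\[0=\omega(\sigma\xi+B\xi,\sigma\eta+B\eta)=\pr\xi{B\eta}-\pr\eta{B\xi},\]
so $B$ is a bivector field. For any functional $F$,
\[\widehat{\Phi'F}(\varphi,\xi)=F(\varphi+\sigma'\xi)=\widehat{\Phi F}(\varphi+B\xi,\xi).\]
By \eqref{schouten}, $\widehat{[B,R]}=D_\varphi\widehat R\cdot B\xi$. The claim is now Taylor's formula, which is a finite sum in each total polynomial degree. For three complements the bivectors add, and they commute because they are independent of $\varphi$.
\end{proof}

\begin{rmk}
Strict independence of $E_-$ fails even when $N$ is a point. Let $E_+$ be the complex with basis $x,y$ in degrees $0,1$ and $q_1x=y$, and let $E$ be its sum with the dual complex. The obvious complement gives $\bar\Pi=0$. Changing it by $B(x^*)=x$, $B(y^*)=0$ gives $\bar\Pi'=[B,Q_+]\neq0$.
\end{rmk}

In \cite{BY} the isomorphism is also said to be one of $C^\infty_N$-modules. The module structures have to be specified, because multiplication of densities by functions does not preserve total derivatives. For an even scalar $\xi$ on the line, $\int\xi\xi'=0$ while $\int x\,\xi\xi'=-\frac12\int\xi^2\neq0$.

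\begin{prop}
Both sheaves in Theorem \ref{main} carry $C^\infty_N$-module structures, extending the usual one on local vector fields, for which $\Phi$ is linear.
\end{prop}

\begin{proof}
In degree $(k,j)\neq(0,0)$ in $(\varphi,\xi)$, a section of either sheaf is a multilinear local functional, and $\Phi$ leaves this functional unchanged. Its kernel is a distribution on $N^{k+j}$ supported on the diagonal. Multiplying the kernel by a smooth function symmetric in the $k$ field points and in the $j$ covector points gives another functional of the same kind, by the Leibniz rule. So $\Phi$ commutes with every such multiplication.

Let $f\in C^\infty_N$ act through $f\circ r$, where $r$ is a retraction from a neighbourhood of the diagonal onto $N$ with this symmetry. To construct $r$, embed $N$ in Euclidean space, average the covector points (the field points if $j=0$), and project back along a tubular neighbourhood. For $j=1$ this multiplies the output of a vector field by $f$. In degree $(0,0)$, both sheaves vanish if $\dim N>0$ and equal $C^\infty_N$ if $\dim N=0$.
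\end{proof}

\section{Examples of Boundary Poisson Structures}\label{examples}

In this section, we recover two computations of \cite[Subsections 4.3 and 4.4]{BY} from \eqref{formula}. Both concern Chern--Simons theory with boundary a Riemann surface $\Sigma$, where $E=\Omega^\bullet_\Sigma\otimes\mathfrak g[1]$ and $Q=q_1e+\frac12[e,e]$. In both cases $E_-$ is closed under the bracket. Hence $\Pi_j=0$ for $j\geq3$, and
\[\Pi_2(\xi)=p_+\big(q_1\xi+[\varphi,\xi]\big).\]

\subsection{Chiral Wess--Zumino--Witten Model}

Here $q_1=d$. The subbundle $E_+$ consists of the forms of type $(1,\bullet)$, and $E_-$ of those of type $(0,\bullet)$. We obtain the Kac--Moody Poisson structure
\[\Pi_2(\xi)=\del\xi+[\varphi,\xi].\]

\subsection{Chiral Toda Theory}

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a triangular decomposition, with Borel subalgebras $\mathfrak b,\mathfrak b_-$ and projections $\pi_{\mathfrak h},\pi_{\mathfrak n},\pi_{\mathfrak b}$. In a local coordinate $q_1=d+[f\,dz,-]$, with $f\in\mathfrak n_-$ principal nilpotent. The fields and covectors are
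\begin{align*}
\varphi&=c+a\ \in\ (\Omega^{0,\bullet}_\Sigma\otimes\mathfrak n)\oplus(\Omega^{1,\bullet}_\Sigma\otimes\mathfrak b),\\
\xi&=\beta+\nu\ \in\ (\Omega^{0,\bullet}_\Sigma\otimes\mathfrak b_-)\oplus(\Omega^{1,\bullet}_\Sigma\otimes\mathfrak n_-),
\end{align*}
and projecting gives
\[\Pi_2(\xi)=\pi_{\mathfrak h}\del\beta+\pi_{\mathfrak b}[a,\beta]+\pi_{\mathfrak b}[c,\nu]+\pi_{\mathfrak n}[c,\beta].\]
The last two terms are exchanged by the symmetry of $\Pi_2$. In the coinvariants used in \cite{BY}, they appear as a single term with coefficient $2$.

\end{document}
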